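\documentstyle[aps,prb,eqsecnum]{revtex}
\begin{document}

\title{Density-functional theory of quantum freezing with exact linear response:
a general instability and a stable functional in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At zero temperature the direct correlation function of a quantum liquid tends to a nonzero constant at large wavevector. Likos, Moroni and Senatore found that this makes two standard density functionals overstabilize the crystal in three dimensions. We show that the failure is general, and that it can be cured. Every functional whose exact second-order expansion is accurate in the mean-square sense puts a modulated state below the liquid, at every density. The modified weighted density approximation has no lower bound for charged particles once the unit cell is free. For polarized electrons in two dimensions, the sharp stability limit of the second-order theory is $r_s=53$ rather than $59$. We then construct a functional for charged particles in three dimensions that has the exact linear response at all wavevectors. Its excess energy is bounded below and stays finite at infinite localization. Under explicit bounds on the input, we prove that the liquid is its global minimum at high density. A Gaussian estimate that uses no data on the solid gives freezing at $r_s\approx170$ for bosons and $r_s\approx120$ for polarized electrons. The Monte Carlo values are $160\pm10$ and $106\pm1$.
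\end{abstract}

\section{Introduction}

The density functional theory of freezing treats a crystal as a strongly modulated liquid. At zero temperature the energy is split as $E[n]=T_0[n]+E_{ex}[n]$, where $T_0$ is the kinetic energy of independent particles with density $n({\bf r})$. The excess part is approximated from the equation of state and the static response of the liquid. The best known schemes are the second-order theory (SOT)\cite{ry} and the modified weighted density approximation (MWDA).\cite{mwda} With approximate response functions they give reasonable accounts of Wigner crystallization\cite{sp} and of the freezing of quantum hard spheres.\cite{dna}

The exact response has a feature that those approximations lack. The second derivative of $E_{ex}$ tends to a negative constant at large wavevector.\cite{holas,mcs} Likos, Moroni and Senatore\cite{lms} (LMS) studied the consequences for crystals with one particle per cell. In three dimensions they found that the SOT has no lower bound. The MWDA was bounded on Gaussian profiles, but it froze charged bosons at $r_s=20$, far from the simulation value\cite{ca} $160\pm10$. In two dimensions their Gaussian analysis left the SOT bounded up to $r_s=59$. They conjectured that the negative divergence of the excess energy at strong localization is spurious, and they called for new functionals.

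Related collapses are known in other settings. Blanc and Canc\`es\cite{bc} proved that several kinetic functionals built on the Lindhard function are unbounded. Ancilotto {\it et al.}\cite{anc} stabilized a functional for solid helium with an empirical penalty term. For the electron gas, model kernels have been used to locate a linear instability of the liquid.\cite{perdew} We know of no functional that has the exact response, is provably stable, and freezes near the right density in three dimensions.

In this paper we first extend the negative result of LMS to a whole class of functionals and to all densities. We also show that both lower bounds in their work depend on the trial densities used. We then construct a functional outside that class, prove its stability, and estimate its freezing density.

Section II fixes the notation and the input. Section III treats the instability, the MWDA and the two-dimensional case. Section IV presents the new functional, Sec.~V applies it to freezing, and Sec.~VI concludes.

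\section{Formalism and liquid-state input}

\subsection{Periodic densities}

We consider periodic densities $n\ge0$ in $d$ dimensions, with mean $n_l$ and finite kinetic energy. The unit cell is arbitrary unless stated otherwise. Brackets $\langle\cdots\rangle$ denote a cell average. We put $y=n/n_l-1$, with Fourier components $y_{\bf Q}$, and $\|y\|_p=\langle|y|^p\rangle^{1/p}$.

The ideal and excess energies per particle are $t[n]$ and $\epsilon_{ex}[n]$. Their liquid values are $t_0$ and $\epsilon=\epsilon(n_l)$. The energy per particle relative to the liquid is
\begin{equation}
\Delta E[n]=t[n]-t_0+\epsilon_{ex}[n]-\epsilon .
\end{equation}
Here $t[n]\ge t_0$ is the least kinetic energy of a periodic one-body density matrix $\gamma\ge0$ with density $n$. For fermions we also require $\gamma\le1$. One has\cite{ho}
\begin{equation}
t[n]\ge\frac{\hbar^2}{2m}\langle|\nabla\psi|^2\rangle,\qquad \psi=\sqrt{1+y}.
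\label{vw}
\end{equation}
Equality holds for bosons. It also holds for fermions if $n$ consists of disjoint one-particle peaks.

For a kernel $A(r)$ with Fourier transform $\tilde A(q)$ we write
\begin{equation}
{\cal V}[A]=\frac{n_l}{2}\sum_{{\bf Q}\ne0}\tilde A(Q)|y_{\bf Q}|^2
=\frac{n_l}{2}\int d{\bf r}\,A(r)\langle y\,y_{\bf r}\rangle ,
\label{form}
\end{equation}
where $y_{\bf r}$ is $y$ translated by ${\bf r}$. The second form is used only for integrable $A$.

\subsection{The direct correlation function}

Let $\tilde W=\tilde\chi_0^{-1}-\tilde\chi^{-1}$, where $\tilde\chi$ and $\tilde\chi_0$ are the interacting and ideal static response functions. Thus $-W$ is the quantum direct correlation function. We write $\tilde W=\tilde v_c+f$, where the Coulomb term $\tilde v_c$ is absent for neutral particles. Throughout, we take as input that $f$ is bounded and that\cite{holas,lms}
\begin{equation}
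\lim_{q\to\infty}n_l\tilde W(q)=-U_0,\qquad
U_0=\frac2d\,(\langle KE\rangle-\langle KE\rangle_0)>0 .
\label{plateau}
\end{equation}
The last bracket is the kinetic energy per particle of the liquid minus that of the ideal gas. The SOT is the approximation $\epsilon_{ex}=\epsilon+{\cal V}[W]$.

\subsection{Exact bounds for charged particles}
\label{exact}

Here and in Secs.~IV and V we take $d=3$. Lengths are measured in Wigner-Seitz radii $r_0$ and energies in $e^2/r_0$. Then $n_l=3/4\pi$ and $\hbar^2/m=1/r_s$.

Two uniformly charged unit spheres interact through
\begin{equation}
w(r)=\frac65-\frac{r^2}{2}+\frac{3r^3}{16}-\frac{r^5}{160}\qquad(r\le2),
\end{equation}
with $w=1/r$ for $r\ge2$. This function obeys $w\le\min(1/r,6/5)$ and
\begin{equation}
n_l\tilde w(q)=\frac{27(\sin q-q\cos q)^2}{q^8}\ge0,\qquad
n_l\int d{\bf r}\Big(\frac1r-w\Big)=\frac35 .
\end{equation}
Consider $N$ charges and their background in a periodic box of volume $V$. Splitting $1/r$ into $w$ and the remainder gives the potential energy
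\begin{equation}
U=\frac1{2V}\sum_{{\bf k}\ne0}\tilde w(k)\Big|\sum_ie^{i{\bf k}\cdot{\bf r}_i}\Big|^2
-\frac9{10}N+\sum_{\rm pairs}\Big[\frac1{r_{ij}}-w(r_{ij})\Big].
\label{ewald}
\end{equation}
This is the identity behind the bound of Lieb and Narnhofer.\cite{ln} The last sum is nonnegative, and the mean of a square is at least the square of the mean. The kinetic part of the excess energy is nonnegative by the definition of $t[n]$. The exact functional therefore obeys
\begin{equation}
\epsilon_{ex}[n]\ge-\frac9{10}+{\cal V}[w]\ge-\frac9{10}.
\label{lnb}
\end{equation}
So the conjecture of LMS follows from this classical bound.

For a lattice of disjoint one-particle peaks, a symmetrized or antisymmetrized product state has kinetic energy $t[n]$. As the peaks shrink, its potential energy tends to the Madelung energy $\epsilon_M$. The exact excess energy at infinite localization thus lies in $[-9/10,\epsilon_M]$. For the bcc lattice $\epsilon_M=-0.89593$.

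\section{Instability of theories of second-order type}

We say that a functional is {\it mean-square accurate} at $n_l$ if
\begin{equation}
\epsilon_{ex}[n]=\epsilon+{\cal V}[W]+o(\|y\|^2),\qquad
\|y\|^2=\langle y^2\rangle+\frac{r_0}{e^2}{\cal V}[v_c],
\label{msa}
\end{equation}
as $\|y\|\to0$, uniformly in the unit cell. The Coulomb term is omitted for neutral particles. A remainder $o(\|y\|_2^2)$ is a special case.

The SOT has this property. So does every functional with the exact response of the form $\Phi({\cal V}[A_1],\dots,{\cal V}[A_k])$, provided that $\Phi$ is differentiable at the origin and each $\tilde A_i$ is bounded apart from a Coulomb term. This includes functions $\Phi$ designed to saturate at strong localization.

{\bf Theorem 1.} {\it Consider bosons or fermions in three dimensions, or bosons in two. At any density where a functional is mean-square accurate, it gives $\Delta E[n]<0$ for some periodic $n$.}

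\subsection{Needle densities}

The proof uses sparse, narrow peaks that have a finite variance but almost no kinetic energy. Take a large integer $J$, a wavenumber $k$, and a cubic cell of side $L=2\pi J/k$. Define
\begin{equation}
D({\bf r})=J^{-d/2}\sum_{{\bf j}\in\{J+1,\dots,2J\}^d}e^{ik{\bf j}\cdot{\bf r}/J},
\qquad n=n_l\,(1-\eta+\eta|D|^2).
\label{needle}
\end{equation}
At ${\bf Q}=k{\bf j}/J\ne0$ the Fourier components are $y_{\bf Q}=\eta\prod_i(1-|j_i|/J)_+$, where $(x)_+=\max(x,0)$. Hence
\begin{equation}
\langle y^2\rangle=\eta^2\left[\Big(\frac{2J^2+1}{3J}\Big)^d-1\right].
\end{equation}
We fix $\langle y^2\rangle=s>0$, so that $\eta=O(J^{-d/2})$.

To realize this density, multiply the ideal-gas density matrix by $1-\eta$. Then add the band of orbitals $e^{i{\bf p}\cdot{\bf r}}D({\bf r})$, with ${\bf p}$ in the Brillouin zone and occupation $\nu=\eta n_lL^d$. Every Cartesian component of every momentum in this band lies between $k$ and $3k$. For $k>k_F$ the band is orthogonal to the Fermi sea, so the Pauli principle requires only $\nu\le1$. For bosons there is no restriction. In either case
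\begin{equation}
0\le t[n]-t_0\le 9d\,\frac{\hbar^2}{2m}\,\eta k^2 .
\end{equation}

For $d=3$ choose $k\propto J^{2/3}$. Then $\nu=O(J^{-1/2})$ and $\eta k^2=O(J^{-1/6})$. For bosons in $d=2$ choose $k\propto J^{1/3}$, so that $\eta k^2=O(J^{-1/3})$. In both cases $t[n]\to t_0$ as $J\to\infty$.

Since $|y_{\bf Q}|\le\eta$, the total weight $\sum|y_{\bf Q}|^2$ below any fixed wavenumber is $O(k^{-d})$. The Hartree energy is at most a constant times
\begin{equation}
\eta^2\sum_{0<\max_i|j_i|<J}\Big(\frac{J}{k|{\bf j}|}\Big)^{d-1}=O(k^{1-d}).
\end{equation}
All the weight therefore moves onto the plateau (\ref{plateau}), and
\begin{equation}
t[n]\to t_0,\qquad \|y\|^2\to s,\qquad {\cal V}[W]\to-\frac{U_0s}{2}.
\label{limits}
\end{equation}
Inserting these limits in Eq.~(\ref{msa}) gives $\limsup_{J\to\infty}\Delta E\le-U_0s/2+o(s)$. This is negative for small $s$, which proves Theorem 1.

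In particular, the exact functional is not mean-square accurate at any density where the liquid is the ground state.

\subsection{Modified weighted density approximation}

In the MWDA, $\epsilon_{ex}=\epsilon(\hat n)$, where the weighted density solves\cite{mwda,lms}
\begin{equation}
(\hat n-n_l)\,\epsilon'(\hat n)={\cal V}[W(\,\cdot\,;\hat n)].
\label{mw}
\end{equation}
If there are several roots, we take the one of lowest energy. Choose any $n_*$ with $(n_*-n_l)\epsilon'(n_*)<0$. For the densities (\ref{needle}), the right side of Eq.~(\ref{mw}) at $\hat n=n_*$ equals $s\,b_J$. The factor $b_J$ does not depend on $s$, and it tends to $-n_lU_0(n_*)/2n_*<0$.

For large $J$ we may thus set $s=(n_*-n_l)\epsilon'(n_*)/b_J$. This value is positive and bounded, and it makes $n_*$ an exact root. Since $t[n]\to t_0$,
\begin{equation}
\inf_n\Delta E[n]\le\epsilon(n_*)-\epsilon(n_l).
\end{equation}
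For charged particles $\epsilon'<0$, and $\epsilon(n_*)\to-\infty$ as $n_*\to\infty$.\cite{lms} Hence {\it in three dimensions the MWDA energy per particle of charged bosons or fermions is unbounded below at every density}. The bound found by LMS does not survive when the unit cell is allowed to vary.

\subsection{Polarized fermions in two dimensions}

For fermions in two dimensions, the conditions $\nu\le1$ and $\eta k^2\to0$ are incompatible. This marginal case can be settled for the crystals studied by LMS. We use the sharp inequality\cite{weinstein}
\begin{equation}
\int u^4\le\frac{2}{N_T}\int u^2\int|\nabla u|^2,\qquad N_T=11.7009,
\label{gn}
\end{equation}
for real functions on the plane. Here $N_T=\int\phi^2$, and $\phi$ is the positive decaying solution of $\nabla^2\phi=\phi-\phi^3$.

{\bf Theorem 2.} {\it Fix a lattice with one polarized fermion per cell, and let $\epsilon_F$ be the Fermi energy. Over all profiles, the SOT is bounded below if $U_0/\epsilon_F<N_T/4\pi=0.9311$. It is unbounded if $U_0/\epsilon_F>N_T/4\pi$.}

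Set $\hbar=m=1$, so that $\epsilon_F=2\pi n_l$, and let $u=\sqrt n$. We have $|y_{\bf Q}|\le1$, and only finitely many ${\bf Q}$ lie below any cutoff. Equation (\ref{plateau}) then gives, for each $\delta>0$,
\begin{equation}
\Big|{\cal V}[W]+\frac{U_0}{2n_l}\int_{\rm cell}u^4\Big|\le\delta\int_{\rm cell}u^4+C_\delta .
\label{twod}
\end{equation}

Choose a smooth, compactly supported $g$ with $\sum_{\bf R}g({\bf r}-{\bf R})^2=1$ and with $g=1$ on a fraction $1-\delta$ of one cell. Then $\int(gu)^2=1$. Because $\sum_{\bf R}(g\nabla g)({\bf r}-{\bf R})=0$, we also have $\int|\nabla(gu)|^2\le\int_{\rm cell}|\nabla u|^2+C'_\delta$. Apply Eq.~(\ref{gn}) to $gu$, average over translations of $g$, and use Eq.~(\ref{vw}). The result is
\begin{equation}
t[n]\ge(1-\delta)\frac{N_T}{4}\int_{\rm cell}u^4-\frac{C'_\delta}{2}.
\end{equation}
With Eq.~(\ref{twod}) and small $\delta$, this proves boundedness for $U_0<N_Tn_l/2$.

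Conversely, put on each site a compactly supported, normalized near-optimizer of Eq.~(\ref{gn}), and shrink it. Equation (\ref{vw}) is then an equality. The ratio $t[n]/\int_{\rm cell}u^4$ stays as close to $N_T/4$ as we wish, while $\int_{\rm cell}u^4\to\infty$. Thus $\Delta E\to-\infty$ for $U_0>N_Tn_l/2$, which completes the proof.

The threshold is $r_s^2U_0=3.7245$~Ry, whereas Gaussians give $4$~Ry. With the equation of state of Tanatar and Ceperley,\cite{tc} these values are reached at $r_s=53$ and $r_s=59$. The SOT therefore collapses in part of the range that LMS regarded as stable. Their freezing point, $r_s=42$, lies in the range where it is bounded for all profiles.

\section{A stable functional in three dimensions}

\subsection{Construction}

By Theorem 1, the plateau cannot be allowed to act on $y$ itself. We therefore split $W$ into a part that is safe at any amplitude and a remainder that acts only where the modulation is moderate.

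The first two terms of Eq.~(\ref{ewald}) suggest $-9/10+{\cal V}[w]$. For the last term we need a mean-field kernel that equals $1/r-w$ between neighbors. It must also vanish at $r=0$, so that a localized particle does not interact with itself. We take
\begin{equation}
P=c-w\ge0,\qquad c(r)=\min\Big(\frac1r,\frac65\Big),\qquad
n_l\tilde c(q)=\frac{18\sin(5q/6)}{5q^3}.
\end{equation}
Direct integration gives
\begin{equation}
\Lambda\equiv n_l\!\int\! d{\bf r}\,P=\frac35-\frac{25}{72}=\frac{91}{360},\qquad
n_l\!\int\! d{\bf r}\,r^2P=\frac{54}{175}-\frac{125}{1728}<\frac{6}{25}.
\label{mom}
\end{equation}
With weight $\theta$, this kernel gives the liquid the energy $-9/10+\theta\Lambda/2$. We fix $\theta$ by equating this to $\epsilon$, without letting $\theta$ exceed one:
\begin{equation}
C=w+\theta P,\qquad \theta=\min\Big\{1,\;\frac{720}{91}\Big(\epsilon+\frac9{10}\Big)\Big\}.
\label{theta}
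\end{equation}
Equation (\ref{lnb}) ensures $\theta\ge0$.

The remainder $B(q)=n_l[\tilde W(q)-\tilde C(q)]$ is bounded, because the Coulomb singularities cancel. Let $M=\sup|B|$. Our functional is
\begin{equation}
\epsilon_{ex}[n]=\epsilon+{\cal V}[C]+{\cal R}[n],\qquad
{\cal R}[n]=\frac12\sum_{{\bf Q}\ne0}B(Q)\,\big|[h(y)]_{\bf Q}\big|^2,
\label{new}
\end{equation}
where
\begin{equation}
h(y)=y(1-y^2)^2\quad(|y|\le1),\qquad h(y)=0\quad(y>1).
\end{equation}
It needs the same input as the SOT.

Two ingredients have precedents. Smeared Coulomb potentials appear as strong-coupling direct correlation functions in Rosenfeld's work on classical plasmas.\cite{rosenfeld} Quadratic forms in a nonlinear function of the density are used in orbital-free kinetic functionals.\cite{wt}

{\bf Theorem 3.} {\it The functional (\ref{new}) has the following properties.}

(a) {\it It has the exact liquid energy and the exact linear response at every $q>0$. For $2<p\le6$,}
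\begin{equation}
\big|\epsilon_{ex}[n]-\epsilon-{\cal V}[W]\big|\le2M\|y\|_p^{1+p/2}.
\label{resp}
\end{equation}

(b) {\it For every periodic density, $\epsilon_{ex}[n]\ge-9/10+{\cal V}[w]-0.041M$.}

(c) {\it Take a Bravais lattice with one particle per site and nearest-neighbor distance at least $5/6$. At infinite localization $\epsilon_{ex}$ has a finite limit. If $\epsilon\le-557/720=-0.7736$, the limit lies in the exact interval $[-9/10,\epsilon_M]$.}

(d) {\it Suppose that $\epsilon\ge-557/720$ and that $n_lf(q)\ge-f_0$ for all $q$. The liquid is the unique minimizer among all periodic densities if}
\begin{eqnarray}
&&f_0\le\frac{25}{72}\quad{\rm and}\quad r_s<\frac{50}{9}\qquad({\rm bosons}),\label{cb}\\
&&r_s<\frac{k_F^2}{30(\Lambda+f_0)}\qquad({\rm fermions}).\label{cf}
\end{eqnarray}

Parts (a) and (d) show that the exponent in Theorem 1 is sharp. A remainder $o(\|y\|_p^2)$ excludes a stable liquid for $p=2$, and allows one for every $p>2$.

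The condition on $f_0$ in Eq.~(\ref{cb}) is mild. For orientation, the high-density equation of state\cite{foldy} gives $n_lf=-0.13\,r_s^{1/4}$ at $q=0$ and $n_lf=-0.07\,r_s^{1/4}$ at $q=\infty$.

\subsection{Response, lower bound and strong localization}

We have $|h|\le|y|$, and $|y-h|\le2|y|^{p/2}$ for $2\le p\le6$. By Parseval's identity, the left side of Eq.~(\ref{resp}) is at most
\begin{equation}
\frac M2\|y+h\|_2\,\|y-h\|_2\le2M\|y\|_2\,\|y\|_p^{p/2}.
\end{equation}
Since $\|y\|_2\le\|y\|_p$, this proves (a).

The maximum of $h^2$ is $256/3125<0.082$, so
\begin{equation}
|{\cal R}|\le\frac M2\langle h^2\rangle\le0.041M .
\label{rbound}
\end{equation}
Positivity of $n$ gives $\langle y\,y_{\bf r}\rangle\ge-1$, and hence ${\cal V}[P]\ge-\Lambda/2$. Equation (\ref{theta}) gives $\epsilon-\theta\Lambda/2\ge-9/10$. These three inequalities prove (b).

At infinite localization $|y_{\bf Q}|\to1$, and $y\to-1$ in measure. The function $h$ is bounded and continuous, with $h(-1)=0$, so ${\cal R}\to0$. The series for ${\cal V}[w]$ converges absolutely, and we call its limit $V_\infty\ge0$. The kernel $P$ is continuous, has compact support, and vanishes at the origin. Therefore
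\begin{equation}
{\cal V}[P]\to S-\frac\Lambda2,\qquad
S=\frac12\sum_{{\bf R}\ne0}\Big[\frac1R-w(R)\Big]\ge0 .
\end{equation}
Equation (\ref{ewald}) for the perfect lattice reads $\epsilon_M=V_\infty-9/10+S$. It follows that $S\le\epsilon_M+9/10$, and that
\begin{equation}
\epsilon_{ex}\to\epsilon_M-(1-\theta)S+\Big(\epsilon+\frac{557}{720}\Big)_+ .
\end{equation}
This proves (c). For the bcc lattice $S=0.0013$. At the freezing densities found below, the limit is within $0.03\%$ of the Madelung energy.

\subsection{Global stability of the liquid}

Under the assumptions of (d), $\theta=1$ and $C=c=w+P$. The inequality $\sin z/z\le\min(1,\,1-z^2/6+z^4/120)$ gives
\begin{equation}
B(q)=\frac3{q^2}\Big[1-\frac{\sin(5q/6)}{5q/6}\Big]+n_lf(q)
\ge\Big(\frac{25}{72}-\frac{q^2}{80}\Big)_+-f_0 .
\label{blow}
\end{equation}
We drop ${\cal V}[w]\ge0$ and bound ${\cal V}[P]$ and ${\cal R}$ by the kinetic energy.

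{\it Charged bosons.} Let $I=\langle|\nabla\psi|^2\rangle$, so that $t[n]=I/2r_s$. Using $x^2\ge2x-1$ and $\langle\psi^2\rangle=1$, we find
\begin{equation}
\langle y\,y_{\bf r}\rangle=\langle(\psi\psi_{\bf r})^2\rangle-1
\ge-\langle(\psi-\psi_{\bf r})^2\rangle\ge-\langle({\bf r}\cdot\nabla\psi)^2\rangle .
\end{equation}
Averaging over directions and using Eq.~(\ref{mom}) gives ${\cal V}[P]\ge-I/25$.

Next, $|h'|\le1$, and $\psi^2\le2$ wherever $h'\ne0$. Hence $|\nabla h(y)|^2\le8|\nabla\psi|^2$. For $f_0\le25/72$, Eq.~(\ref{blow}) gives $B\ge-q^2/80$, and so ${\cal R}\ge-I/20$. Altogether
\begin{equation}
\Delta E[n]\ge\Big(\frac1{2r_s}-\frac9{100}\Big)I .
\end{equation}
This is positive for every nonuniform density under condition (\ref{cb}).

{\it Charged fermions.} Let $\varphi(y)=y^2$ for $|y|\le1$ and $\varphi(y)=2|y|-1$ otherwise. Write $y=y_1+y_2$ with $y_1=\min(y,1)$. Since $y_1\ge-1$ and $y_2\ge0$,
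\begin{equation}
\langle y\,y_{\bf r}\rangle\ge-\langle y_1^2\rangle-2\langle y_2\rangle=-\langle\varphi(y)\rangle .
\end{equation}
We also have $h^2\le\varphi$ and $B\ge-f_0$. Thus
\begin{equation}
\epsilon_{ex}[n]-\epsilon\ge-\frac12(\Lambda+f_0)\langle\varphi(y)\rangle .
\end{equation}
Because $\epsilon_F=k_F^2/2r_s$, the claim under condition (\ref{cf}) follows once we show that
\begin{equation}
t[n]-t_0\ge\frac{\epsilon_F}{30}\langle\varphi(y)\rangle .
\label{lt}
\end{equation}
This is a periodic variant of an inequality of Frank, Lewin, Lieb and Seiringer.\cite{flls} We follow their proof, which uses a method of Rumin.\cite{rumin}

Let $\gamma$ have density $n$, and let $\Pi$ project on the Fermi sea. Put $\bar\Pi=1-\Pi$ and
\begin{equation}
A_+=\bar\Pi\gamma\bar\Pi,\qquad A_-=\Pi(1-\gamma)\Pi,\qquad X=\bar\Pi\gamma\Pi .
\end{equation}
Then $y=a_+-a_-+z$, where $a_\pm\ge0$ and $z$ are the densities of $A_\pm$ and of $X+X^\dagger$, divided by $n_l$. Let $\xi_{\bf k}=k^2/2r_s-\epsilon_F$, and let tr be the trace per particle. The particle number is fixed, so the kinetic energy of $\gamma$ exceeds $t_0$ by
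\begin{equation}
\Delta t={\rm tr}\,|\xi|(A_++A_-).
\end{equation}

We first bound $z$. The inequality $\gamma^2\le\gamma$ implies $XX^\dagger\le A_+$ and $X^\dagger X\le A_-$. Hence, with spin sums understood,
\begin{equation}
\Delta t\ge\frac1{n_l}\sum_{\bf Q}\int\frac{d{\bf k}}{(2\pi)^3}
(\xi_{{\bf k}+{\bf Q}}-\xi_{\bf k})\,|X_{{\bf k}+{\bf Q},{\bf k}}|^2 ,
\end{equation}
where ${\bf k}$ is inside the Fermi sphere and ${\bf k}+{\bf Q}$ is outside. The integral of $1/(\xi_{{\bf k}+{\bf Q}}-\xi_{\bf k})$ over the same region is $|\tilde\chi_0(Q)|/2\le3n_l/4\epsilon_F$. Apply the Schwarz inequality to each Fourier component of the density of $X$, and sum over ${\bf Q}$. This gives
\begin{equation}
\langle z^2\rangle\le3\Delta t/\epsilon_F .
\label{zb}
\end{equation}

We next bound $a_\pm$. For $0<\lambda<1$, the states with $|\xi|\le\lambda\epsilon_F/2$ on one side of the Fermi surface have density at most $\lambda n_l$. Project these states out of $A_\pm$, and call the resulting reduced density $a_{\pm,\lambda}$. Since $0\le A_\pm\le1$, the triangle inequality gives $\sqrt{a_\pm}\le\sqrt{a_{\pm,\lambda}}+\sqrt\lambda$. Therefore
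\begin{equation}
{\rm tr}\,|\xi|A_\pm\ge\frac{\epsilon_F}2\int_0^1d\lambda\,\langle a_{\pm,\lambda}\rangle
\ge\frac{\epsilon_F}2\Big\langle\int_0^1d\lambda\,(\sqrt{a_\pm}-\sqrt\lambda)_+^2\Big\rangle
\ge\frac{\epsilon_F}{12}\langle\varphi(a_\pm)\rangle .
\label{ab}
\end{equation}
The last step holds because the inner integral is convex in $a_\pm$ and equals $a_\pm^2/6$ for $a_\pm\le1$.

Finally, $\varphi$ is convex and $\varphi(2x)\le4\varphi(x)$. It follows that $\varphi(y)\le2[\varphi(a_+)+\varphi(a_-)+z^2]$. Equations (\ref{zb}) and (\ref{ab}) then give $\langle\varphi(y)\rangle\le30\Delta t/\epsilon_F$. This proves Eq.~(\ref{lt}) and completes the proof of Theorem 3.

\section{Freezing of charged bosons and fermions}

We now evaluate Eq.~(\ref{new}) for a bcc crystal of Gaussians, $y_{\bf Q}=e^{-Q^2/8\alpha}$. The reciprocal shells have $Q^2=jQ_1^2$, with $Q_1=4.3751$ and multiplicities $12,6,24,12,24,\dots$. With $\zeta=e^{-Q_1^2/4\alpha}$, Eq.~(\ref{form}) gives
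\begin{eqnarray}
{\cal V}[c]&=&-0.12463\,\zeta-0.04118\,\zeta^2+0.00315\,\zeta^3+0.02728\,\zeta^4+0.04410\,\zeta^5+\cdots,\\
{\cal V}[w]&=&0.00031\,\zeta+0.00148\,\zeta^2+0.00004\,\zeta^3+0.00026\,\zeta^4+0.00030\,\zeta^5+\cdots.
\end{eqnarray}
For $\alpha\le5$ the omitted shells contribute less than $2\times10^{-4}$. The quantity we need is ${\cal V}[C]=\theta{\cal V}[c]+(1-\theta){\cal V}[w]$.

{\it Charged bosons.} Convexity of $t[n]$ gives $t\le3\alpha/2r_s$. The ratio of this cost to $|{\cal V}[c]|$ is smallest near $\alpha=5$, where
\begin{equation}
\Delta E\le\frac{7.5}{r_s}+0.00035-0.05314\,\theta+{\cal R}.
\label{eb}
\end{equation}

{\it Polarized fermions.} We fill one band of Gaussian Bloch orbitals, as in Ref.~\onlinecite{lms}. Here $t_0=1.754/r_s$, and the best value is near $\alpha=3.3$. Overlap corrections are then about $0.1\%$. Including the leading one gives
\begin{equation}
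\Delta E\simeq\frac{3.201}{r_s}+0.00015-0.03151\,\theta+{\cal R}.
\label{ef}
\end{equation}

Table~\ref{tab} evaluates these expressions with the published liquid energies of Ceperley and Alder.\cite{ca}

\begin{table}
\caption{Liquid energy per particle $E_l$ from Ref.~\protect\onlinecite{ca}, the excess energy $\epsilon$, and the weight $\theta$. The last column is the right side of Eq.~(\protect\ref{eb}) or (\protect\ref{ef}) without ${\cal R}$. It and $\epsilon$ are in units of $e^2/r_0$.}
\label{tab}
\begin{tabular}{lccccc}
System & $r_s$ & $E_l$ (Ry) & $\epsilon$ & $\theta$ & Trial energy\\
\hline
Bosons & 130 & $-0.012072$ & $-0.7847$ & 0.912 & $+0.0096$\\
Bosons & 200 & $-0.008007$ & $-0.8007$ & 0.786 & $-0.0039$\\
Fermions & 50 & $-0.02878$ & $-0.7546$ & 1 & $+0.033$\\
Fermions & 100 & $-0.015340$ & $-0.7845$ & 0.914 & $+0.0034$\\
\end{tabular}
\end{table}

At all reciprocal lattice vectors $n_l\tilde C\ge-0.021$. Suppose that $n_l\tilde W\le0.05$ at these vectors, which is a weak requirement for a function whose plateau is negative. Then ${\cal R}\le0.041\times0.071<0.003$, and the Bose crystal lies below the liquid at $r_s=200$. Together with Theorem 3(d), this shows that the functional has a transition at a finite density, under the stated conditions on its input.

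To estimate where it lies, we pass the form $\epsilon=\beta_0+\beta_1/\sqrt{r_s}$ through the two tabulated points of each system. This gives $(\beta_0,\beta_1)=(-0.8674,0.943)$ for bosons and $(-0.8569,0.723)$ for fermions. For fermions a short extrapolation is involved. With ${\cal R}$ omitted, Eqs.~(\ref{eb}) and (\ref{ef}) change sign at
\begin{equation}
r_s\simeq172\quad({\rm bosons}),\qquad r_s\simeq118\quad({\rm polarized\ fermions}).
\label{rs}
\end{equation}
The corresponding Lindemann ratios are $0.22$ and $0.27$. Simulation gives $r_s=160\pm10$ for bosons.\cite{ca} For freezing of the polarized fluid it gives $100\pm20$ in Ref.~\onlinecite{ca} and $106\pm1$ in Ref.~\onlinecite{drummond}.

The omitted term obeys $|{\cal R}|\le0.041\sup|B(Q)|$, where the supremum is over reciprocal lattice vectors only. Near the transition both trial energies change by about $1.6\times10^{-4}$ per unit of $r_s$. The virial theorem gives $U_0=\beta_1/(3\sqrt{r_s})\simeq0.02$, so we expect $\sup|B(Q)|\le0.04$. In that case ${\cal R}$ moves the values (\ref{rs}) by no more than about $10$.

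The numbers (\ref{rs}) are estimates and not theorems. We have not evaluated ${\cal R}$ from tabulated response data or solved the Kohn-Sham equations. Relaxing the profile or the lattice can only lower the transition value of $r_s$.

\section{Conclusions}

The failure found by LMS in three dimensions is shared, at every density, by all functionals that are mean-square accurate. Its cause is that sparse, narrow peaks can place a finite variance on the negative plateau at vanishing kinetic cost. The same peaks make the MWDA unbounded. For fermions in two dimensions the Pauli principle makes this mechanism marginal, and with one particle per cell the threshold is $U_0=0.9311\,\epsilon_F$.

The exact response is nevertheless compatible with a stable theory of freezing. The functional (\ref{new}) reproduces it at all wavevectors, has an excess energy bounded below, and keeps the liquid as its global minimum at high density. Its estimated freezing points lie about $10\%$ above the simulation values of $r_s$ for both statistics. They are set mainly by the liquid energy and by electrostatics, with the measured response entering as a bounded correction.

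The kernel $P$ and the function $h$ are choices guided by exact constraints, and they are not unique. The ranges in Theorem 3(d) are conservative. Local weighted density approximations need not be mean-square accurate, so Theorem 1 does not decide their fate. Our construction also does not cover $^4$He. Response data for the electron gas now extend to $r_s=100$,\cite{gunes} and a self-consistent calculation with them would be the natural next test.

\end{document}
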